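# A short proof, and a correction, of the McKay–Tian formula for linear hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** McKay and Tian gave an asymptotic formula for the number of linear $r$-uniform hypergraphs with $n$ vertices and $m=o(r^{-3}n^{3/2})$ edges. We give a short, self-contained proof that covers the same range of $r$ and $m$ and has the same error term. It adds the edges one at a time and uses only the union bound and truncated inclusion–exclusion. We also show that one coefficient in the original statement is wrong for $r\ge4$, and we correct it.

## 1. Introduction

An $r$-uniform hypergraph is *linear* if any two edges share at most one vertex. Let $L_r(n,m)$ be the number of linear $r$-uniform hypergraphs on $[n]$ with $m$ edges. Write $N=\binom nr$ and $[x]_j=x(x-1)\cdots(x-j+1)$.

**Previous work.** The main theorem of McKay and Tian [3, Theorem 1.1] states that, for $r=r(n)\ge3$ and $m=o(r^{-3}n^{3/2})$,

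$$
L_r(n,m)=\frac{N^m}{m!}\exp\left[-\frac{[r]_2^2[m]_2}{4n^2}-c_r\frac{[r]_2^3m^3}{24n^4}+O\Big(\frac{r^6m^2}{n^3}\Big)\right] \tag{1}
$$

with $c_r=3r^2-15r+20$, and that $N^m/m!$ may be replaced by $\binom Nm$. Their proof treats three ranges of $m$ separately. It classifies clusters of overlapping edges into four types, bounds degrees and cluster counts, analyses a switching for each type, and evaluates a fourfold sum. I know of no other proof in the literature.

Switchings have also been used for linear hypergraphs with given degrees by Blinovsky and Greenhill [1], and for partial Steiner systems by Tian [6]. For the different model in which edges appear independently, Zhang [7] obtained further terms from the cumulant expansion of Mousset, Noever, Panagiotou and Samotij [4], and computed them explicitly for $r=3$.

**The result.** We prove (1) with the correct coefficient, which is $c_r=2$ for every $r$.

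**Theorem 1.** *Let $3\le r\le n$ and $1\le m\le n^2/r^4$, and put $\delta=r^6m^2/n^3$. Then*

$$
L_r(n,m)=\frac{N^m}{m!}\exp\left[-\frac{[r]_2^2[m]_2}{4n^2}-\frac{[r]_2^3m^3}{12n^4}+O(\delta+\delta^2)\right],
$$

*where the implied constant is absolute. The same holds with $\binom Nm$ in place of $N^m/m!$.*

The hypothesis of [3] says exactly that $\delta\to0$. The case $m=0$ is trivial. If $m\ge1$ and $\delta\le1$, then $r^2\le n$, and so $m\le(n/r^2)^{3/2}\le n^2/r^4$. Theorem 1 therefore covers the whole range of (1), including growing $r$, with the same error $O(\delta)$.

**The correction.** Since $3r^2-15r+20=2+3(r-2)(r-3)$, the exponent stated in [3] is smaller than ours by

$$
\frac{[r]_2^3(r-2)(r-3)\,m^3}{8n^4}. \tag{2}
$$

This is zero when $r=3$, and it is $O(\delta)$ when $m=O(n/r^2)$. In these cases Theorem 1 gives the statement of [3] verbatim. When $r\ge4$ and $mr^2/n\to\infty$, the quantity (2) is not $O(\delta)$, and the statement of [3] is false. Section 4 gives an independent check that it fails and traces (2) to a single double count.

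**What is new.** The contributions are the proof and the correction. The proof occupies Sections 2 and 3. It uses no switchings, concentration bounds or division into ranges of $m$, and it relies on no cited result.

The idea is to count independent sets in the regular graph that joins two $r$-sets when they share at least two points. Tree densities in a regular graph depend only on the degree, so the first structural correction comes from triangles. This principle is known from the canonical cluster expansion of Pulvirenti and Tsagkarogiannis [5], as applied to regular graphs by Davies, Jenssen and Perkins [2]. Indeed, Lemma 2 below, with a smaller constant in place of $1/2$, can also be deduced from [2, Section 3]. That route needs the Kotecký–Preiss theorem and Penrose's tree inequality, which we avoid.

## 2. Independent samples from a regular graph

All implied constants in Sections 2 and 3 are absolute.

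Let $\sim$ be a symmetric relation on a finite set $\Omega$ such that every element is related to exactly $p|\Omega|$ elements, possibly including itself. Let $x_1,x_2,\dots$ be independent uniform elements of $\Omega$. Let $A_k$ be the event that $x_i\not\sim x_j$ for all $1\le i<j\le k$, and put

$$
P_k=\Pr(A_k),\qquad \tau=\Pr(x_1\sim x_2,\ x_2\sim x_3,\ x_3\sim x_1).
$$

Thus $P_0=P_1=1$. We use regularity in the following form.

> $(*)$ In whatever order the samples are revealed, a new sample is related to a specified earlier one with conditional probability exactly $p$.

For example, $(*)$ gives $\tau\le\Pr(x_1\sim x_2\sim x_3)=p^2$.

**Lemma 2.** *If $mp\le\frac12$, then*

$$
\log P_m=-\binom m2p-\binom m3\tau+O(m^2p^2+m^4p^3).
$$

*Proof.* By $(*)$ and the union bound, for every $k\ge0$,

$$
(1-kp)P_k\le P_{k+1}\le P_k. \tag{3}
$$

Fix $1\le k<m$. Since $kp\le\frac12$, it follows that $P_k>0$ and

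$$
P_{k-j}=(1+O(kp))P_k\qquad\text{for }0\le j\le\min(3,k). \tag{4}
$$

We now sharpen (3). Write $y=x_{k+1}$. For $j\le k$, let $Q_j$ be the probability that $A_k$ holds and $y$ is related to each of the last $j$ of $x_1,\dots,x_k$. The event $A_{k+1}$ says that $A_k$ holds and $y$ is related to none of $x_1,\dots,x_k$. So truncated inclusion–exclusion (the Bonferroni inequalities) and symmetry give

$$
P_{k+1}=P_k-kQ_1+\binom k2Q_2+O\left(\binom k3Q_3\right), \tag{5}
$$

where a term $Q_j$ is absent if $j>k$.

By $(*)$ we have $Q_1=pP_k$. To bound $Q_3$, reveal $x_1,\dots,x_{k-3}$, then $y$, and then $x_{k-2},x_{k-1},x_k$. By $(*)$ and (4),

$$
Q_3\le p^3P_{k-3}=O(p^3)P_k.
$$

Finally, $Q_2=\Pr(A_k\cap B)$, where

$$
B=\{x_{k-1}\sim y\sim x_k,\ \ x_{k-1}\not\sim x_k\}.
$$

The event $B$ has probability $p^2-\tau$ and is independent of $A_{k-2}$. If $A_{k-2}\cap B$ holds but $A_k$ fails, then for some $i\le k-2$,

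$$
x_i\sim x_{k-1}\sim y\sim x_k\qquad\text{or}\qquad x_i\sim x_k\sim y\sim x_{k-1}.
$$

Given $x_1,\dots,x_{k-2}$, each of these $2(k-2)$ events has probability $p^3$, by $(*)$. Hence, using (4),

$$
Q_2=\big(p^2-\tau+O(kp^3)\big)P_{k-2}=\big(p^2-\tau+O(kp^3)\big)P_k.
$$

Substituting into (5), we obtain $P_{k+1}/P_k=1-u$, where

$$
u=kp-\binom k2(p^2-\tau)+O(k^3p^3).
$$

By (3) we have $0\le u\le kp\le\frac12$. Also $u^2=k^2p^2+O(k^3p^3)$. Therefore

$$
\log\frac{P_{k+1}}{P_k}=-u-\frac{u^2}2+O(u^3)=-kp-\binom k2\tau-\frac{kp^2}2+O(k^3p^3).
$$

Summing over $1\le k<m$ proves the lemma. $\square$

## 3. Proof of Theorem 1

Let $\Omega$ be the family of $r$-subsets of $[n]$, and let $x\sim y$ mean $|x\cap y|\ge2$. This relation is regular by symmetry. Since $x\sim x$, the event $A_m$ says that $x_1,\dots,x_m$ are distinct and form a linear hypergraph. Thus

$$
L_r(n,m)=\frac{N^m}{m!}\,P_m. \tag{6}
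$$

It remains to estimate $p$ and $\tau$. Put $\varepsilon=r^2/n$, so that $\delta=m^2\varepsilon^3$. The hypothesis gives $m\varepsilon^2\le1$, and in particular $\varepsilon\le1$.

A uniform $r$-set $x$ contains a given $j$-set with probability $[r]_j/[n]_j\le(r/n)^j$. Write $a=[r]_2/[n]_2$ for the case $j=2$. The case $j=3$ shows that, for any fixed set $S$ of at most $2r$ vertices,

$$
\Pr(|x\cap S|\ge3)\le\mathbb E\binom{|x\cap S|}3\le\binom{2r}3\Big(\frac rn\Big)^3=O(\varepsilon^3). \tag{7}
$$

**Estimating $p$.** Let $X=|x_1\cap x_2|$. Then $\mathbb E\binom X2=\binom r2a\le\varepsilon^2/2$, and

$$
\binom X2-3\binom X3\le\mathbf 1_{X=2}\le\mathbf 1_{X\ge2}\le\binom X2.
$$

Taking expectations and using (7), we see that $p\le\varepsilon^2/2$ and that both $p$ and $\Pr(X=2)$ equal $\binom r2a+O(\varepsilon^3)$.

**Estimating $\tau$.** Outcomes with $X\ge3$ contribute at most $\Pr(X\ge3)\,p=O(\varepsilon^5)$ to $\tau$. Now fix $x_1,x_2$ with $X=2$. With probability $a$, the set $x_3$ contains $x_1\cap x_2$, and it is then related to both $x_1$ and $x_2$. If it is related to both without containing $x_1\cap x_2$, then

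$$
|x_3\cap(x_1\cup x_2)|\ge2+2-1=3,
$$

which has probability $O(\varepsilon^3)$ by (7). Hence

$$
\tau=\Pr(X=2)\big(a+O(\varepsilon^3)\big)+O(\varepsilon^5)=\binom r2a^2+O(\varepsilon^5).
$$

**Conclusion.** Since $a=(1+O(\varepsilon))[r]_2/n^2$, we have shown that

$$
p=\frac{[r]_2^2}{2n^2}+O(\varepsilon^3),\qquad \tau=\frac{[r]_2^3}{2n^4}+O(\varepsilon^5). \tag{8}
$$

Lemma 2 applies because $mp\le m\varepsilon^2/2\le\frac12$. With $\binom m3=m^3/6+O(m^2)$, it gives

$$
\log P_m=-\frac{[r]_2^2[m]_2}{4n^2}-\frac{[r]_2^3m^3}{12n^4}+O\big(m^2\varepsilon^3+m^2\varepsilon^4+m^3\varepsilon^5+m^4\varepsilon^6\big).
$$

Each of the first three error terms is at most $\delta$, and the last equals $\delta^2$. By (6), this proves the first assertion.

For the second, note that $1/N=\Pr(x_1=x_2)\le\Pr(X\ge3)$, as $r\ge3$. Thus $1/N=O(\varepsilon^3)$ and $m/N\le mp\le\frac12$. Consequently

$$
\binom Nm=\frac{N^m}{m!}\prod_{i=0}^{m-1}\Big(1-\frac iN\Big)=\frac{N^m}{m!}\,e^{O(m^2/N)}=\frac{N^m}{m!}\,e^{O(\delta)}.\qquad\square
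$$

## 4. The coefficient in the original statement

This section is not needed for the proof. Fix $r\ge4$ and take $m=\lfloor n^{7/5}\rfloor$. Then $\delta\to0$ while $m^3/n^4\to\infty$. By Theorem 1 and (2), the formula stated in [3] underestimates $L_r(n,m)$ by a factor tending to infinity.

**An independent check.** For $r\ge6$, the union bound already contradicts the stated formula. With the same $m$, inequality (3) and the value of $p$ in (8) give

$$
\begin{aligned}
\log P_m\ge\sum_{k=0}^{m-1}\log(1-kp)
&=-\binom m2p-\frac{m^3p^2}6+o(1)\\
&=-\frac{[r]_2^2[m]_2}{4n^2}-r(r-1)\frac{[r]_2^3m^3}{24n^4}+o(1).
\end{aligned}
$$

So (1) can hold only if $c_r\le r(r-1)$. However,

$$
3r^2-15r+20-r(r-1)=2(r-2)(r-5)>0\qquad\text{for }r\ge6.
$$

**The source of the discrepancy.** A Type-1 cluster in [3] consists of a central edge and two disjoint outer edges, each meeting the central edge in two vertices. The proof of [3, Lemma 5.3(b)] counts these clusters on a given $(3r-4)$-set as

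$$
\binom{3r-4}r\binom r4\binom42\binom{2r-4}{r-2}.
$$

This orders the two outer edges, so it counts every cluster twice. For example, when $r=4$ it gives $2520$, whereas the cluster has $32$ automorphisms and hence $8!/32=1260$ labelled copies.

The resulting term in the exponent of [3, Lemma 6.3] has leading part $[r]_4[r]_2^2m^3/(4n^4)$. Halving it changes the final exponent by exactly (2). Once this factor of two is repaired, the switching calculation of [3] also gives $c_r=2$, in agreement with Theorem 1.
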